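# A short proof that Jack polynomials deform to eigenfunctions of the elliptic Calogero–Moser model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Jack eigenstate of the trigonometric Calogero–Sutherland model deforms holomorphically in the nome to a square-integrable eigenstate of the elliptic model. The proof consists of one recursion and one quadratic inequality, and uses neither the Bethe ansatz nor spectral theory. It covers all particle numbers and all positive couplings, and gives a disc of convergence that does not depend on the state.

## 1. Statement and background

Fix $N\ge2$ and a real number $g>0$. Put
$$X_j=e^{2\pi\mathrm i x_j},\quad X^\mu=e^{2\pi\mathrm i\langle\mu,x\rangle},\quad D_j=\frac1{2\pi\mathrm i}\frac{\partial}{\partial x_j},\quad \rho_j=\frac{N+1-2j}2,$$
$$\Delta=X^\rho\prod_{i<j}(1-X_j/X_i)=\prod_{i<j}2\mathrm i\sin\pi(x_i-x_j).$$
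If $g$ is not an integer, choose any branch of $\Delta^g$ on each component of $\{\Delta\ne0\}\subset\mathbb R^N$.

Let $\wp$ have periods $1,\tau$, and let $p=e^{2\pi\mathrm i\tau}$. Define $w(t)=-g(g-1)(\wp(t)+\pi^2/3)/4\pi^2$. With $y=e^{2\pi\mathrm i t}$, the Fourier expansion of $\wp$ reads
$$w(t)=g(g-1)\Big(\frac y{(1-y)^2}+\sum_{k\ge1}\frac{kp^k}{1-p^k}\,(y^k+y^{-k}-2)\Big),\qquad |p|<|y|<|p|^{-1}.\tag{1}$$
Write $w_{ij}=w(x_i-x_j)$ and
$$h=\sum_jD_j^2-2\sum_{i<j}w_{ij}.$$
Then
$$2\pi^2h=-\frac12\sum_j\frac{\partial^2}{\partial x_j^2}+g(g-1)\sum_{i<j}\Big(\wp(x_i-x_j)+\frac{\pi^2}3\Big)$$
is the elliptic Calogero–Moser Hamiltonian. At $p=0$ it is the Calogero–Sutherland Hamiltonian.

Call $\lambda\in\mathbb R^N$ *dominant* if all $\lambda_j-\lambda_{j+1}$ are nonnegative integers. Let $Q=\{\nu\in\mathbb Z^N:\sum\nu_j=0\}$. Let $m_\mu$ be the sum of $X^\nu$ over the distinct permutations $\nu$ of $\mu$. Given a dominant $\lambda$, let $\mathcal P$ be the span of the $m_\mu$ with $\mu\in\lambda+Q$ dominant.

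The Jack polynomial $J_\lambda=J_\lambda^{(1/g)}\in\mathcal P$ has the following standard characterisation [S]. It equals $m_\lambda$ plus terms lower in the dominance order, and $\Delta^gJ_\lambda$ is an eigenfunction of $h|_{p=0}$ with eigenvalue $|\lambda+g\rho|^2$. Here $|\cdot|$ is the Euclidean norm. We use nothing else about Jack polynomials.

**Theorem.** *There is $\varepsilon>0$, depending only on $N$ and $g$, such that for every dominant $\lambda$ there are series $E^\lambda\in\mathbb C[[p]]$ and $f^\lambda\in\mathcal P[[p]]$ with the following properties.*

1. *They converge locally uniformly for complex $|p|<\varepsilon$ and $x$ in a complex neighbourhood of $\mathbb R^N$.*
2. *For each such $p$, the function $F^\lambda=\Delta^gf^\lambda$ is not identically zero and satisfies $hF^\lambda=E^\lambda F^\lambda$. It is bounded on $\mathbb R^N$, hence square-integrable on $[0,1]^N$.*
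3. *As $p\to0$, we have $E^\lambda\to|\lambda+g\rho|^2$, and $F^\lambda\to\Delta^gJ_\lambda$ uniformly on $\mathbb R^N$.*

### Earlier results

Takemura [T, Theorems 3.6 and 3.8] obtained such eigenstates, and the convergence of their perturbation expansions, for $g=l+1$ with $l$ a positive integer. His $\varepsilon$ depends on $\lambda$. He assumes a conjecture on the Bethe equations, which he verifies for $N=2$ and for $(N,l)=(3,1)$.

The Theorem gives his conclusions without that assumption; see also §3. Indeed, his Hamiltonian is
$$H^{\tau,(l)}=2\pi^2h+l(l+1)N(N-1)(\eta-\pi^2/6),$$
where $\eta=\pi^2/6+O(p)$ is a scalar holomorphic in $p$. In his notation, $2\pi^2|\lambda+g\rho|^2=2\pi^2E_\lambda^{[1/g]}+e_0$. The limit printed in [T] has the further constant $\frac{\pi^2}6N(N-1)l(l+1)$. That constant appears if $\wp$ is normalised to tend to $\pi^2/\sin^2\pi t$, and is absent for the standard $\wp$.

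The best previous proof I know is that of Komori and Takemura [KT], which is unconditional and covers all $N$ and $g>0$. It begins with self-adjointness and Kato–Rellich theory in $L^2$. This alone does not produce a branch through a prescribed $J_\lambda$, because the trigonometric spectrum is degenerate: for example, $(2,-1,-1)$ and $(1,1,-2)$ have the same energy for every $g$. They go on to prove that the higher Hamiltonians are symmetric operators, and use properties of Jack polynomials to prove that the $L^2$ eigenfunctions are holomorphic. This lets them pass to joint eigenfunctions. For rational $g$ they also obtain a real interval of $p$, common to all states, on which the eigenvalues and eigenfunctions are real-analytic. Their $L^2$ results hold for all root systems, which I do not treat.

Langmann [L] gave explicit series solutions and proved their convergence in special cases. For the elliptic Ruijsenaars difference operators, Langmann, Noumi and Shiraishi [LNS] constructed formal symmetric eigenfunctions by recursion. They remark that a direct convergence proof seems technically demanding. Instead they majorise auxiliary asymptotically free solutions and apply an integral transform, under a condition that excludes integer coupling.

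### What is new

We estimate the symmetric series directly. A joint eigenfunction satisfies one recursion for each value of the spectral parameter $u$, so *a different $u$ may be used for each Fourier coefficient*. An elementary choice of $u$ (Lemma 2) removes all small denominators. A single inequality then gives convergence, holomorphy in $x$ and square-integrability together.

Thus no self-adjointness, resolvents, spectral projections, perturbation theorems or estimates of Jack polynomials are needed. As far as I know, the complex disc of convergence common to all $\lambda$, for every $N$ and every $g>0$, is also new.

Three ingredients are borrowed. The commuting operators are those of Oshima and Sekiguchi [OS], also used in [KT]; their commutativity is reproved in the Appendix. The parity argument in Lemma 1 appears in [KT, §4]. The variables $z_j$, the recursive construction of formal solutions and the use of majorants have counterparts in [LNS].

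## 2. Proof of the Theorem

Fix a dominant $\lambda$. All exponents $\mu$ below lie in $\lambda+Q$.

### Step 1. The commuting operators

A *matching* $M$ is a set, possibly empty, of disjoint pairs in $[N]=\{1,\dots,N\}$. Let $\bar M$ be the set of unmatched indices, and let $w_M=\prod_{\{i,j\}\in M}w_{ij}$. For $u\in\mathbb C$ put
$$I(u)=\sum_Mw_M\prod_{k\in\bar M}(D_k-u),\qquad T(u)=\Delta^{-g}I(u)\Delta^g.$$
The factors in each summand of $I(u)$ commute, since they involve different variables. The integrability of the model is the identity
$$[I(u),I(u')]=0\tag{2}$$
(see [OS, Theorem 5.2] or the Appendix). Writing $I(u)=\sum_k(-u)^{N-k}I_k$, we have
$$I_1=\sum_jD_j,\qquad I_2=\sum_{i<j}(D_iD_j+w_{ij}),\qquad h=I_1^2-2I_2.\tag{3}$$

**Lemma 1.** *$T(u)$ preserves $\mathcal P[[p]]$.*

*Proof.* Let $G$ be the coefficient of $p^n$ in $T(u)m_\mu$. It is symmetric in $x$. By (1), it is $X^\lambda$ times a Laurent polynomial in the ratios $X_j/X_i$, divided by a product of factors $1-X_j/X_i$. So it suffices to exclude a pole along $x_1=x_2$.

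Put $t=2\pi\mathrm i(x_1-x_2)$. Near a generic point of $t=0$, the function $\Delta^gm_\mu$ is $t^g$ times a holomorphic function, and $w_{12}-g(g-1)t^{-2}$ is holomorphic. The terms of $I(u)$ that can lower the power of $t$ by two combine into $D_1D_2+w_{12}$ times an operator in $x_3,\dots,x_N$. The other terms lower it by at most one. Since
$$\big(D_1D_2+g(g-1)t^{-2}\big)t^g=0,$$
the pole of $G$ is at most simple. But $G$ is even in $t$, so there is no pole. ∎

### Step 2. The eigenvalue equation in coefficients

Put $z_0=pX_1/X_N$ and $z_j=X_{j+1}/X_j$ for $1\le j<N$, so that $p=z_0z_1\cdots z_{N-1}$. Let $R=\mathbb C[[z_0,\dots,z_{N-1}]]$. Let $\mathfrak m\subset R$ consist of the series that converge near $0$ and have no constant term.

For $i<j$, both $X_j/X_i$ and $pX_i/X_j$ are nonconstant monomials in $z$. Hence $w_{ij}\in\mathfrak m$ by (1), and $\Delta^g=X^{g\rho}\phi$ with $\phi\in1+\mathfrak m$. With $\nabla_k=D_k+g\rho_k-u$, we get
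$$T(u)=\sum_M\phi^{-1}\circ\Big(\prod_{k\in\bar M}\nabla_k\Big)\circ w_M\phi.$$
Move $\phi^{-1}$ to the right using $a\circ\nabla_k=\nabla_k\circ a-D_k(a)$. This gives
$$T(u)=\prod_{k=1}^N\nabla_k+\sum_{S\subsetneq[N]}\Big(\prod_{k\in S}\nabla_k\Big)\circ a_S,\qquad a_S\in\mathfrak m,\tag{4}$$
because each term of $a_S$ contains some $w_{ij}$ or a derivative of $\phi^{-1}$. The $a_S$ depend on neither $u$ nor $\lambda$. From now on, sums over $S$ run over proper subsets of $[N]$.

Each monomial of $X^\lambda R$ can be written uniquely as $p^nX^\mu$. Its total degree in $z$ is
$$\deg(n,\mu)=Nn+\langle\lambda-\mu,\rho\rangle.$$
For $G\in X^\lambda R$, let $G_{n,\mu}$ be the coefficient of $p^nX^\mu$, and put $[G]_\mu=\sum_nG_{n,\mu}p^n$.

Let $V=X^\lambda R\cap\mathcal P[[p]]$. By (4) and Lemma 1, $T(u)$ preserves $V$. For dominant $\mu$ we have
$$m_\mu\in X^\mu(1+\mathfrak m),\qquad\langle\mu,\rho\rangle=\tfrac12\sum_{i<j}|\mu_i-\mu_j|.\tag{5}$$
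In particular, for each $n$ only finitely many dominant $\mu$ have $\deg(n,\mu)\ge0$. So $V$ consists of all formal sums $\sum G_{n,\mu}p^nm_\mu$ over pairs $(n,\mu)$ with $\mu$ dominant and $p^nX^\mu\in X^\lambda R$.

Put
$$b^S_\mu(u)=\prod_{k\in S}(\mu_k+g\rho_k-u),\qquad c_\mu(u)=b_\mu^{[N]}(u).$$
Let $f\in V$ satisfy $[f]_\lambda=1$, and let $\theta(u)\in\mathbb C[[p]]$. By (4) and symmetry, the equation $T(u)f=\theta(u)f$ is equivalent to
$$\theta(u)=c_\lambda(u)+\sum_Sb^S_\lambda(u)\,[a_Sf]_\lambda\tag{6}$$
together with, for all dominant $\mu\ne\lambda$,
$$\big(c_\lambda(u)-c_\mu(u)\big)[f]_\mu=\sum_S\Big(b^S_\mu(u)\,[a_Sf]_\mu-b^S_\lambda(u)\,[a_Sf]_\lambda\,[f]_\mu\Big).\tag{7}$$

### Step 3. No small denominators

Put $\gamma=\min(1,g)$ and $K=2(2/\gamma)^N$.

**Lemma 2.** *For each dominant $\mu\ne\lambda$ there is $u\in\mathbb C$ such that, for all $S\subseteq[N]$,*
$$|b^S_\lambda(u)|,\ |b^S_\mu(u)|\ \le\ K\,|c_\lambda(u)-c_\mu(u)|.$$
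*In particular, taking $S=\emptyset$, we have $c_\lambda(u)\ne c_\mu(u)$.*

*Proof.* Let $k$ be the first index with $\lambda_k\ne\mu_k$. The claim is symmetric in $\lambda$ and $\mu$, so assume $\lambda_k\ge\mu_k+1$. Put $t=\lambda_k+g\rho_k$, so that $c_\lambda(t)=0$. The number $\mu_j+g\rho_j-t$ is at least $g$ for $j<k$, and at most $-1$ for $j\ge k$.

Let $A=|c_\lambda(t+\mathrm i)|$ and $B=|c_\mu(t+\mathrm i)|$. For real $y$ we have $|y-\mathrm i|\ge\max(1,|y|)$. So at both $u=t$ and $u=t+\mathrm i$, all the $|b^S_\lambda(u)|$ and $|b^S_\mu(u)|$ are at most $\max(A,B)$.

If $A\ge2B$, take $u=t+\mathrm i$. Then $|c_\lambda(u)-c_\mu(u)|\ge A-B\ge\frac12\max(A,B)$.

If $A<2B$, take $u=t$. Since $|y|\ge\frac\gamma2|y-\mathrm i|$ whenever $|y|\ge\gamma$,
$$|c_\lambda(u)-c_\mu(u)|=|c_\mu(t)|\ge(\gamma/2)^NB\ge K^{-1}\max(A,B).\qquad∎$$

### Step 4. The formal solution

The countably many polynomials $c_\lambda-c_\mu$, for dominant $\mu\ne\lambda$, are nonzero. Choose $u_0$ that is a root of none of them.

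Since $a_S\in\mathfrak m$, the coefficient of $p^n$ on the right of (7) involves only terms of $f$ of degree less than $\deg(n,\mu)$. It vanishes unless $p^nX^\mu\in X^\lambda R$. Thus (7) at $u=u_0$ is a recursion on the degree. It defines $f\in V$ with $[f]_\lambda=1$ and $T(u_0)f=\theta(u_0)f$.

Now take any $u$, and put $G=T(u)f-[T(u)f]_\lambda\, f\in V$. Then $[G]_\lambda=0$, and $T(u_0)G=\theta(u_0)G$ by (2). Suppose $G\ne0$, and let $p^nX^\mu$ be a monomial of least degree in $G$. Then $\mu\ne\lambda$, and $\mu$ is dominant by (5). Comparing the coefficients of this monomial gives $c_\mu(u_0)=c_\lambda(u_0)$, a contradiction.

So $G=0$, and **(6) and (7) hold for every $u$**.

### Step 5. Convergence

For each dominant $\mu\ne\lambda$, use (7) at the value of $u$ given by Lemma 2. This yields
$$|f_{n,\mu}|\le K\sum_S\Big(\big|(a_Sf)_{n,\mu}\big|+\big|([a_Sf]_\lambda\, f)_{n,\mu}\big|\Big).\tag{8}$$

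For a series in $R$ or $X^\lambda R$, let $\|\cdot\|$ be the sum of the absolute values of its coefficients, with a term of degree $d$ weighted by $r^d$. This norm is submultiplicative. Since $a_S\in\mathfrak m$, the number $\alpha=\sum_S\|a_S\|$ tends to $0$ as $r\to0$. Put $C=2\cdot N!$ and fix $r\in(0,1)$ with
$$K\alpha\,(C+C^2)\le1.$$
This choice depends only on $N$ and $g$.

Let $s_d$ be the norm of the part of $f$ of degree at most $d$, so $s_0=1$. For $d\ge1$, the parts of degree at most $d$ of $a_Sf$ and of $[a_Sf]_\lambda f$ have norms at most $\|a_S\|s_{d-1}$ and $\|a_S\|s_{d-1}^2$ respectively. This is because $a_S$ has no constant term.

Multiply (8) by $r^{\deg(n,\mu)}$ and sum. It follows that the terms of $f$ with dominant exponent contribute at most $1+K\alpha(s_{d-1}+s_{d-1}^2)$ to $s_d$, where the $1$ comes from $[f]_\lambda$. Each such term has at most $N!$ permutations. They have the same coefficient and, by (5), no smaller degree. Hence
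$$s_d\le N!\,\big(1+K\alpha(s_{d-1}+s_{d-1}^2)\big).$$
By induction $s_d\le C$ for all $d$. Therefore $\|f\|\le C$.

Put $\varepsilon=r^N$. By (5) and symmetry, for all $n$ and $\mu$,
$$|f_{n,\mu}|\le C\,r^{-\langle\lambda,\rho\rangle}\;\varepsilon^{-n}\;r^{\frac12\sum_{i<j}|\mu_i-\mu_j|}.$$
Since $\sum_j\mu_j$ is fixed, this bound decays exponentially in $|\mu|$. So $f=\sum f_{n,\mu}p^nX^\mu$ converges absolutely and uniformly for $p$ in any compact subset of $\{|p|<\varepsilon\}$ and $x$ in a fixed strip around $\mathbb R^N$. It is holomorphic and bounded there. It is nonzero for each $p$, because its Fourier coefficient $[f]_\lambda$ equals $1$.

By (6), $\theta(u)$ is a polynomial in $u$ whose coefficients converge for $|p|<\varepsilon$, and it equals $c_\lambda(u)$ at $p=0$. Compare powers of $u$ in $T(u)f=\theta(u)f$ and use (3). This gives
$$h(\Delta^gf)=E\,\Delta^gf,$$
where $E$ converges for $|p|<\varepsilon$ and $E(0)=|\lambda+g\rho|^2$. This identity of power series in $p$ is also an identity of functions, since $f$ may be differentiated termwise.

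Finally, $f|_{p=0}$ is $X^\lambda$ times a polynomial in $z_1,\dots,z_{N-1}$ with constant term $1$. So it equals $m_\lambda$ plus lower terms, and by the eigenvalue equation at $p=0$ it is $J_\lambda$. Taking $f^\lambda=f$ and $E^\lambda=E$ proves the Theorem. ∎

## 3. The perturbation expansion of the Hamiltonian alone

The series $f^\lambda$ is the perturbation expansion of the joint eigenfunction. An expansion computed from $h$ alone contains free constants. The following corollary identifies them and gives [T, Theorem 3.8] for all $N$ and $l$.

Let $\Lambda$ be the set of dominant $\mu\in\lambda+Q$ with $E^\mu=E^\lambda$ identically in $p$. It is finite, because $E^\mu(0)=|\mu+g\rho|^2$.

**Corollary.** *Suppose $\tilde f\in\mathcal P[[p]]$ and $\tilde E\in\mathbb C[[p]]$ satisfy $h(\Delta^g\tilde f)=\tilde E\Delta^g\tilde f$ and $\tilde f|_{p=0}=J_\lambda$. Then*
$$\tilde E=E^\lambda,\qquad\tilde f=\sum_{\mu\in\Lambda}\kappa_\mu f^\mu\quad\text{with }\kappa_\mu\in\mathbb C[[p]].$$
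*Suppose also that $\tilde f$ is normalised so that its inner products with the $J_\mu$, $\mu\in\Lambda$, in $L^2([0,1]^N,|\Delta|^{2g}dx)$ do not depend on $p$. Then $\tilde f$ converges for small $|p|$.*

*Proof.* The $J_\mu$ form a basis of $\mathcal P$, and $f^\mu=J_\mu+O(p)$. So there is a unique expansion $\tilde f=\sum_\mu\kappa_\mu f^\mu$ that is finite at each order in $p$, and $\kappa_\lambda(0)=1$. The eigenvalue equation says that $\kappa_\mu(E^\mu-\tilde E)=0$ for all $\mu$. This proves the first claim.

The normalisation is a finite linear system for the $\kappa_\mu$, with coefficients holomorphic in $p$. At $p=0$ its matrix is the Gram matrix of the $J_\mu$, which is invertible. So the $\kappa_\mu$ converge near $0$. ∎

## Appendix. Proof of (2)

This follows the approach of [OS, Lemmas 5.1 and 3.5] and is included for completeness.

**First, $[h,I(u)]=0$.** Put
$$\delta_k=D_k-u,\qquad w'_{ij}=D_i(w_{ij})=-w'_{ji},\qquad B_{ij}=D_i^2(w_{ij})+w'_{ij}(\delta_i-\delta_j).$$
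The Leibniz rule gives
$$\Big[\sum_kD_k^2,\,w_{ij}\Big]=2B_{ij},\qquad[-2w_{ij},\,\delta_i\delta_j]=-2B_{ij},\qquad[-2w_{ki},\,\delta_k]=2w'_{ki}.$$
In $[h,I(u)]$, the term of the first kind coming from $\{i,j\}\in M$ cancels the term of the second kind coming from the matching $M\setminus\{\{i,j\}\}$.

Each remaining term is of the third kind, and involves a matched pair $\{i,j\}$ and an unmatched index $k$. Group these terms by the set $\{i,j,k\}$ and the matching of the other indices. Each group has the factor
$$w_{ij}(w'_{ki}-w'_{jk})+w_{jk}(w'_{ij}-w'_{ki})+w_{ki}(w'_{jk}-w'_{ij}).$$
This is a constant multiple of $\det\big(1,\wp(t_a),\wp'(t_a)\big)_{a=1,2,3}$, where $(t_1,t_2,t_3)=(x_i-x_j,\,x_j-x_k,\,x_k-x_i)$. By the addition theorem for $\wp$ [WW, §20.3], this determinant vanishes whenever $t_1+t_2+t_3=0$.

**Second, $Z=[I(u),I(u')]$ vanishes.** Suppose not, and let $\sigma(x,\xi)\ne0$ be its principal symbol. By the Jacobi identity $[h,Z]=0$, so $\sum_j\xi_jD_j\sigma=0$.

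The symbol is $\mathbb Z^N$-periodic in $x$. Expand it as $\sum_\nu\sigma_\nu(\xi)X^\nu$ on an imaginary translate of $\mathbb R^N$ that avoids the poles. Then $\langle\nu,\xi\rangle\sigma_\nu(\xi)=0$, so the polynomial $\sigma_\nu$ vanishes for $\nu\ne0$. Hence $\sigma$ is independent of $x$.

The anti-automorphism $a(x)D^\beta\mapsto D^\beta\circ a(-x)$ fixes every $I(u)$, because $w$ is even. It therefore sends $Z$ to $-Z$. But it preserves a principal symbol that is independent of $x$. So $\sigma=-\sigma$, a contradiction. ∎
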